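\documentclass[12pt]{amsart}
\usepackage[a4paper,left=2cm,right=2cm,top=3cm,bottom=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\spt}{\operatorname{spt}}

\begin{document}

\title[A Brunn-Minkowski inequality for Fisher information]{A Brunn-Minkowski inequality for Fisher information\\ and related inequalities for principal frequencies}
\author{Claude}
\date{Autonomous unpublished manuscript}
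\keywords{Brunn-Minkowski inequality; Fisher information; Maximum entropy coupling; Principal frequency; Gaussian space}

\begin{abstract}
We prove that two compactly supported random vectors, coupled so that their sum has maximal entropy, satisfy a Brunn-Minkowski type inequality for all generalized Fisher informations at once. The analogous statement holds in Gauss space and, with an explicit defect, for every smooth weight. One interpolation thus yields the Brunn-Minkowski inequalities for the first Dirichlet eigenvalue of the Euclidean, Finsler and Gaussian $p$-Laplacians, on arbitrary open sets. It also yields new inequalities in which the operator varies together with the domain. In particular, for a convex domain $\Omega$ and the first eigenvalue $\lambda$ of the Laplacian, $\lambda(D^{-3/2}\Omega)^{1/3}$ is a convex function of the positive diagonal matrix $D$, and the exponent is optimal.
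\end{abstract}

\maketitle

\section{Introduction}

Under Minkowski addition, many variational functionals behave as the volume does in the Brunn-Minkowski inequality \cite{Gardner}. For the first Dirichlet eigenvalue this was proved by Brascamp and Lieb \cite{BL} in the case of the Laplacian, and later for the $p$-Laplacian \cite{CCS}, the Finsler Laplacian \cite{WX} and the Ornstein-Uhlenbeck operator \cite{CFLS}. Colesanti, Qin and Salani \cite{CQS} treated the Gaussian $p$-Laplacian on Lipschitz domains, and asked what happens for other weights. These proofs build a competitor on the Minkowski sum from the eigenfunctions, or the heat kernels, of the operator at hand. The construction therefore changes with the operator.

For the volume there is a more satisfactory explanation. McCann \cite{McCann} found one interpolation between probability densities along which the entropy and many other functionals are convex. A principal frequency is the minimum of a Fisher information, and first order functionals of this kind are in general not convex along McCann's interpolation, see \cite{CS}. The aim of this paper is to show that a different interpolation works for all Fisher informations simultaneously. It is obtained by coupling two random vectors so that their sum has the largest possible entropy.

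We turn to the precise statements. Let $\PP$ be the class of probability densities $f\in W^{1,1}(\R^n)$ with compact support. The {\em score} of $f\in\PP$ is the vector field $\xi_f=-\nabla f/f$, which is integrable with respect to $f\,dx$. Given $V\in C^1(\R^n)$, the score and the entropy relative to the weight $e^{-V}$ are
\[
\eta_f=\xi_f-\nabla V,\qquad \Ent_V(f)=\int(\log f+V)f\,dx ,
\]
and $\Ent_V=+\infty$ on measures without a density. A {\em coupling} of $f_0,f_1\in\PP$ is a pair of random vectors $(X_0,X_1)$ with densities $f_0$ and $f_1$. We write $\xi_i,\eta_i$ for $\xi_{f_i},\eta_{f_i}$. The main result is the following.

\begin{theorem}\label{T1}
Let $V\in C^1(\R^n)$ and $f_0,f_1\in\PP$. There is a coupling $(X_0,X_1)$ of $f_0,f_1$ such that the law of $Z=X_0+X_1$ minimizes $\Ent_V$ among all couplings, has a density $f\in\PP$, and satisfies
\begin{equation}\label{main}
\E\,H\big(\xi_f(Z)-\nabla V(Z)\big)\le \E\,H\big((1-s)^2\xi_0(X_0)+s^2\xi_1(X_1)-\nabla V(Z)\big)
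\end{equation}
for every convex function $H:\R^n\to\R$ and every $s\in[0,1]$.
\end{theorem}

The density $f$ is unique, by the strict convexity of the entropy, and it depends neither on $H$ nor on $s$. No convexity or symmetry is required of $f_0$, $f_1$ or $V$.

For independent vectors and $V=0$, the classical argument of Stam and Blachman \cite{Stam,Blachman} gives \eqref{main} with the coefficients $1-s$ and $s$. The squares in \eqref{main} produce the scaling of Minkowski addition. To see this, for $1\le p<\infty$ and a nonzero seminorm $N$ on $\R^n$, set
\[
I_{p,N}(f)=\Big(\int N(\xi_f)^pf\,dx\Big)^{1/p},\qquad J(f)=\int\xi_f\otimes\xi_f\,f\,dx .
\]
Thus $J(f)$ is the Fisher information matrix. We denote by $A\#B$ the geometric mean of two positive definite matrices.

\begin{theorem}\label{T2}
Let $V=0$ and let $f_0,f_1,f$ be as in Theorem \ref{T1}. For every $p$ and $N$,
\begin{equation}\label{harmonic}
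\frac1{I_{p,N}(f)}\ge\frac1{I_{p,N}(f_0)}+\frac1{I_{p,N}(f_1)} .
\end{equation}
Moreover, if $J_0=J(f_0)$ and $J_1=J(f_1)$ are finite, then
\begin{equation}\label{matrix}
J(f)^{-1}\ge J_0^{-1}+J_1^{-1}+2\,J_0^{-1}\#J_1^{-1}.
\end{equation}
\end{theorem}

\begin{remark}
Without its last term, \eqref{matrix} is the matrix form of Stam's inequality for independent vectors \cite{Zamir}. The bound is optimal for every pair $J_0,J_1$. Indeed, after a linear change of variables we may assume that both matrices are diagonal, and take for $f_i$ the square of the normalized first Dirichlet eigenfunction of a suitable box. Wirtinger's inequality on the sum of the two boxes then forces equality.

Inequality \eqref{harmonic} with $p=1$ may be compared with the question of Dembo, Cover and Thomas \cite{DCT}, whether the ratio of volume to surface area is superadditive on convex bodies. That question has a negative answer \cite{FGM}.
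\end{remark}

We come to eigenvalues. For a nonempty open set $\Omega\subseteq\R^n$, $1\le p<\infty$ and a seminorm $N$, let
\begin{equation}\label{eigen}
\lambda_{p,N,V}(\Omega)=\inf\left\{\frac{\int N(\nabla u)^pe^{-V}dx}{\int|u|^pe^{-V}dx}:\ u\in C_0^\infty(\Omega),\ u\not\equiv0\right\}.
\end{equation}
When $N$ is the Euclidean norm and $V=|x|^2/2$, this is the principal frequency of the Gaussian $p$-Laplacian. For $t\in(0,1)$ we put
\[
R_t(x_0,x_1)=(1-t)\nabla V(x_0)+t\nabla V(x_1)-\nabla V\big((1-t)x_0+tx_1\big),
\]
which vanishes identically if $V$ is a polynomial of degree at most two.

\begin{theorem}\label{T3}
Let $V\in C^1(\R^n)$ and $t\in(0,1)$.
\begin{enumerate}
\item[(i)] Any $f_0,f_1\in\PP$ have a coupling such that the law of $Z=(1-t)X_0+tX_1$ minimizes $\Ent_V$, has a density $f\in\PP$, and satisfies, for every convex $H:\R^n\to\R$,
\[
\E\,H(\eta_f(Z))\le\E\,H\big((1-t)\eta_0(X_0)+t\eta_1(X_1)+R_t(X_0,X_1)\big).
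\]
\item[(ii)] For all nonempty open sets $\Omega_0,\Omega_1$, every $1\le p<\infty$ and every seminorm $N$,
\[
\lambda_{p,N,V}\big((1-t)\Omega_0+t\Omega_1\big)^{1/p}\le(1-t)\lambda_{p,N,V}(\Omega_0)^{1/p}+t\lambda_{p,N,V}(\Omega_1)^{1/p}+\frac1p\sup_{\Omega_0\times\Omega_1}N(R_t).
\]
\end{enumerate}
\end{theorem}

In Gauss space $R_t=0$, so (ii) contains the Brunn-Minkowski inequalities of \cite{CFLS,CQS}, with no assumption on the boundaries. The log-concavity of the eigenfunction follows as well, see Remark \ref{logconcave}.

\begin{remark}
The defect in Theorem \ref{T3} is unrelated to the log-concavity of the weight, and it can be removed from (i) only when $V$ is quadratic. In fact, scores have mean zero, so (i) without $R_t$, applied to linear $H$, gives $\E\nabla V(Z)=(1-t)\E\nabla V(X_0)+t\,\E\nabla V(X_1)$. Letting $f_0,f_1$ concentrate at two points, we find that $\nabla V$ is affine. This settles the question of the weights for the simultaneous inequality. We do not decide which weights are admissible for one fixed operator.
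\end{remark}

The freedom to choose a different $s$ for each $H$ in \eqref{main} leads to inequalities of a new kind, in which the operator moves with the domain. Fix $1\le p<\infty$ and seminorms $N_1,\dots,N_m$, and for $r\in(0,\infty)^m$ define
\[
\Lambda(\Omega,r)=\inf\left\{\frac{\sum_{j=1}^mr_j^{p+1}\int N_j(\nabla u)^pdx}{\int|u|^pdx}:\ u\in C_0^\infty(\Omega),\ u\not\equiv0\right\}.
\]

\begin{theorem}\label{T4}
For all nonempty open sets $\Omega_0,\Omega_1\subseteq\R^n$ and all $r,r'\in(0,\infty)^m$,
\begin{equation}\label{joint}
\Lambda(\Omega_0+\Omega_1,r+r')\le\Lambda(\Omega_0,r)+\Lambda(\Omega_1,r').
\end{equation}
If $\Omega$ is convex, then $r\mapsto\Lambda(\Omega,r)^{1/(p+1)}$ is convex. The latter statement becomes false if $p+1$ is replaced, there and in the definition of $\Lambda$, by a smaller positive number.
\end{theorem}

For $m=1$, \eqref{joint} is the usual Brunn-Minkowski inequality for the Finsler $p$-Laplacian. For $m\ge2$ it appears to be new even for the Laplacian. Let $\lambda(\Omega)$ be the first Dirichlet eigenvalue of $-\Delta$, and let
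\[
\lambda_{\rm FK}(\Omega)=\inf\{\lambda(T\Omega):\ |\det T|=1\}.
\]
Following Faifman and Polterovich \cite{FP}, we say that $\Omega$ is in {\em Faber-Krahn position} if $\lambda(\Omega)=\lambda_{\rm FK}(\Omega)$.

\begin{corollary}\label{cor}
Let $\Omega,\Omega_0,\Omega_1$ be nonempty bounded open sets, with $\Omega$ convex.
\begin{enumerate}
\item[(i)] The function $D\mapsto\lambda(D^{-3/2}\Omega)^{1/3}$ is convex on positive diagonal matrices.
\item[(ii)] If $\Omega$ is in Faber-Krahn position and $T$ is invertible, with singular values $\sigma_1,\dots,\sigma_n$, then
\[
\lambda(T\Omega)\ge\Big(\frac1n\sum_{j=1}^n\sigma_j^{-2/3}\Big)^3\lambda(\Omega).
\]
\item[(iii)] $\lambda_{\rm FK}(\Omega_0+\Omega_1)^{-1/2}\ge\lambda_{\rm FK}(\Omega_0)^{-1/2}+\lambda_{\rm FK}(\Omega_1)^{-1/2}$.
\end{enumerate}
\end{corollary}

Faifman and Polterovich recently proved that $t\mapsto\lambda(P^t\Omega)$ is log-convex for every positive definite $P$, and that the Faber-Krahn position is unique up to orthogonal maps, answering a question of Schmuckenschl\"ager. Their proof rests on the method of the Gaussian B-theorem and on conditioned Brownian motion. The function in (i) is increasing and homogeneous of degree one, so (i) implies their log-convexity theorem by the inequality of arithmetic and geometric means. By Theorem \ref{T4}, it strengthens that theorem to the best possible power. Part (ii) makes their uniqueness theorem quantitative, with an explicit bound that does not depend on $\Omega$.

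\begin{remark}
With $N_j(\xi)=|\xi_j|$, Theorem \ref{T4} gives the same log-convexity under diagonal maps for the energy $\sum_j\int|\partial_ju|^p$, for every $p\ge1$. It is asked in \cite{FP} whether log-convexity holds for the energy $\int|\nabla u|^p$ with $p\ne2$. Our results do not answer that question.
\end{remark}

The proof of Theorem \ref{T1} uses neither partial differential equations nor viscosity solutions. By duality, the optimal density is described by an infimal convolution of two potentials. At the contact points the three gradients coincide and the three Hessians satisfy an inequality, as in the arguments of \cite{CFLS,CQS}. The potentials, however, are not logarithms of eigenfunctions. They are Kantorovich potentials, and this allows us to integrate the inequality between the Hessians separately against each of the three marginals.

This last step is inspired by the five gradients inequality of De Philippis, M\'esz\'aros, Santambrogio and Velichkov \cite{DMSV}, and by its use for Fisher informations in \cite{DS}. Couplings that maximize the entropy of a sum go back to Cover and Zhang \cite{CZ}, and their duality with inequalities of Pr\'ekopa-Leindler type is known \cite{CL}. Among related recent works, Fisher information inequalities for dependent sums, involving the score of the joint density, are proved in \cite{MMR}. Densities with small derivatives in all directions at once are used in discrepancy theory \cite{GFL,Ercan}, in combination with the classical Brunn-Minkowski inequalities for eigenvalues. For Brunn-Minkowski inequalities for Gaussian measures with several covariances, see \cite{Ammari} and its references.

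Section \ref{S2} collects the tools. Section \ref{S3} studies a penalized version of the maximum entropy problem. The theorems and the corollary are proved in Section \ref{S4}.

\section{Preliminaries}\label{S2}

\subsection{Basic notation}
For a symmetric matrix $A$ and $h\in\R^n$ we write $A[h]=(Ah,h)$. The geometric mean
$A\#B=A^{1/2}(A^{-1/2}BA^{-1/2})^{1/2}A^{1/2}$ commutes with congruences, and equals $(AB)^{1/2}$ when $A$ and $B$ commute. We shall use Ando's characterization (see \cite[Section 4.1]{Bhatia}): if $A,B>0$ and $C$ is symmetric, then
\begin{equation}\label{ando}
\begin{pmatrix}A&C\\C&B\end{pmatrix}\ge0\quad\Longrightarrow\quad C\le A\#B .
\end{equation}

We denote by $\T=\R^n/L\mathbb Z^n$ a flat torus and by $d$ its distance. Functions on $\T$ are identified with periodic functions on $\R^n$. For $V\in C^1(\T)$, the functional $\Ent_V$ is weakly lower semicontinuous on probability measures on $\T$, and Jensen's inequality gives
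\begin{equation}\label{gibbs}
\Ent_V(\mu)\ge-\int_\T w\,d\mu-\log\int_\T e^{-w-V}dx\qquad\text{for all }w\in C(\T).
\end{equation}

We also need the Kantorovich duality for three marginals \cite{Kellerer}. Given $c\in C(\T^3)$, call a triple $(\psi_0,\psi_1,w)$ of continuous functions on $\T$ {\em admissible} if
\[
w(z)\le\psi_0(x_0)+\psi_1(x_1)+c(x_0,x_1,z)\qquad\text{on }\T^3 .
\]
Then, for probability measures $\mu_0,\mu_1,\mu$ on $\T$,
\begin{equation}\label{duality}
\min_\pi\int c\,d\pi=\sup\Big\{\int w\,d\mu-\int\psi_0\,d\mu_0-\int\psi_1\,d\mu_1\Big\},
\end{equation}
where $\pi$ ranges over the probability measures on $\T^3$ with marginals $\mu_0,\mu_1,\mu$, and the supremum is over admissible triples.

\subsection{Principal frequencies and scores}
Recall that $\nabla f=0$ a.e. on $\{f=0\}$ for $f\in\PP$. Since $f$ has compact support, none of its directional derivatives vanishes identically. Hence $I_{p,N}(f)>0$ for $N\ne0$, and $J(f)$ is positive definite whenever it is finite.

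\begin{lemma}\label{rayleigh}
For every nonempty open set $\Omega$,
\[
p^p\,\lambda_{p,N,V}(\Omega)=\inf\Big\{\int N(\eta_f)^pf\,dx:\ f\in\PP,\ \spt f\subset\Omega\Big\}.
\]
\end{lemma}

\begin{proof}[\bf Proof]
If $u\in C_0^\infty(\Omega)$ and $\int|u|^pe^{-V}=1$, then $f=|u|^pe^{-V}\in\PP$ and $\eta_f=-p\nabla u/u$. This gives the inequality $\ge$.

Conversely, let $f\in\PP$ be supported in $\Omega$, with $\int N(\eta_f)^pf<\infty$. Put $g=fe^V$ and $G=N(\eta_f)^pg$, so that $N(\nabla g)=G^{1/p}g^{1-1/p}$. Let $g_k,G_k$ be standard mollifications of $g,G$. By Jensen's and H\"older's inequalities, $N(\nabla g_k)^p\le G_k\,g_k^{p-1}$. For large $k$ and $\delta>0$, the function $u=(g_k+\delta)^{1/p}-\delta^{1/p}$ belongs to $C_0^\infty(\Omega)$ and satisfies $p^pN(\nabla u)^p\le G_k$. We insert it in \eqref{eigen} and let first $\delta\to0$, then $k\to\infty$. This gives $p^p\lambda_{p,N,V}(\Omega)\le\int Ge^{-V}=\int N(\eta_f)^pf$.
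\end{proof}

\subsection{Semiconvex functions}
A function $\varphi$ on $\T$ is {\em semiconvex} if $\varphi+C|x|^2$ is convex on $\R^n$ for some $C$, and {\em semiconcave} if $-\varphi$ is semiconvex. Such a function is Lipschitz. By Aleksandrov's theorem it has a second order Taylor expansion at almost every point, whose coefficients we denote by $\nabla\varphi$ and $D^2\varphi$. Its standard mollifications $\varphi_k$ satisfy $\nabla\varphi_k\to\nabla\varphi$ and $D^2\varphi_k\to D^2\varphi$ a.e., see \cite[Section 6.4]{EG}.

\begin{lemma}\label{parts}
Let $H\in C^2(\R^n)$ be convex and let $0\le g\in W^{1,1}(\T)$. If $\varphi$ is semiconvex, then $\tr\big(D^2H(\nabla\varphi)D^2\varphi\big)g$ is integrable and
\[
\int_\T\tr\big(D^2H(\nabla\varphi)D^2\varphi\big)\,g\,dx\le-\int_\T\big(\nabla H(\nabla\varphi),\nabla g\big)\,dx .
\]
If $\varphi$ is semiconcave, the same holds with the opposite inequality. In both cases the matrix $\int_\T\nabla\varphi\otimes\nabla g\,dx$ is symmetric.
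\end{lemma}

\begin{proof}[\bf Proof]
For $\varphi_k$ in place of $\varphi$ the two sides are equal, by integration by parts. The gradients $\nabla\varphi_k$ are uniformly bounded, so the right hand side passes to the limit. If $\varphi$ is semiconvex, then $D^2\varphi_k\ge-2CI$, and the integrands on the left are bounded below by a fixed multiple of $-g$. Fatou's lemma gives the claim. The semiconcave case is analogous. Finally, $\int\nabla\varphi\otimes\nabla g=-\lim_k\int g\,D^2\varphi_k$.
\end{proof}

\section{A penalized maximum entropy problem}\label{S3}

Throughout this section $f_0,f_1\in\PP$ and $V\in C^1(\R^n)$ are fixed. Let $K_i=\spt f_i$, and choose $L$ so that $K_0$, $K_1$ and $K_0+K_1$ lie in the open cube $(-L/2,L/2)^n$. Theorem \ref{T1} involves only the values of $V$ near $K_0+K_1$. We may therefore multiply $V$ by a cutoff function and regard $f_0,f_1,V$ as functions on $\T$. Couplings on $\R^n$ and on $\T$, and the laws of their sums, correspond to each other in the obvious way.

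Let $\mathfrak m$ be the infimum of $\Ent_V$ over the laws of $Y_0+Y_1$, where $(Y_0,Y_1)$ is a coupling of $f_0,f_1$. It is bounded below by \eqref{gibbs}. It is also finite, because $f_0*f_1\in W^{1,1}$ belongs to $L^q$ for some $q>1$. For $\eps>0$ we use the cost
\[
c(x_0,x_1,z)=\frac{d(z,x_0+x_1)^2}{2\eps}.
\]

\subsection{Optimal potentials}

\begin{lemma}\label{potentials}
For every $\eps>0$ there are an admissible triple $(\varphi_0,\varphi_1,v)$ and random points $X_0^\eps,X_1^\eps,Z^\eps$ of $\T$ with the following properties.
\begin{enumerate}
\item[(a)] $\varphi_0,\varphi_1$ are semiconvex, $v$ is semiconcave, and $\rho_\eps=e^{-v-V}$ is a probability density on $\T$.
\item[(b)] $X_0^\eps,X_1^\eps,Z^\eps$ have densities $f_0,f_1,\rho_\eps$, and almost surely
\[
v(Z^\eps)=\varphi_0(X_0^\eps)+\varphi_1(X_1^\eps)+c(X_0^\eps,X_1^\eps,Z^\eps).
\]
\item[(c)] $\Ent_V(\rho_\eps)+\E\,c(X_0^\eps,X_1^\eps,Z^\eps)\le\mathfrak m$.
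\end{enumerate}
\end{lemma}

\begin{proof}[\bf Proof]
We minimize
\[
\Phi(\psi_0,\psi_1,w)=\int_\T\psi_0f_0\,dx+\int_\T\psi_1f_1\,dx+\log\int_\T e^{-w-V}dx
\]
over the convex set of admissible triples. Given such a triple, replace successively
\[
\psi_0\ \text{ by }\ \max_{x_1,z}\{w-\psi_1-c\},\qquad
\psi_1\ \text{ by }\ \max_{x_0,z}\{w-\psi_0-c\},\qquad
w\ \text{ by }\ \min_{x_0,x_1}\{\psi_0+\psi_1+c\}.
\]
These steps preserve admissibility, do not increase $\psi_0,\psi_1$ and do not decrease $w$. Hence they do not increase $\Phi$.

For every $y$, the function $x\mapsto d(x,y)^2-|x|^2$ is a minimum of affine functions. So, for the new triple, $\psi_i+|x|^2/(2\eps)$ is convex and $w-|x|^2/(2\eps)$ is concave. The three functions are also Lipschitz with constant $\operatorname{diam}(\T)/\eps$. Adding constants $a_0,a_1,a_0+a_1$ to them changes neither admissibility nor $\Phi$. We may thus assume $\psi_i(0)=0$, and then $w$ is uniformly bounded as well. By the Arzel\`a-Ascoli theorem there is a minimizer $(\varphi_0,\varphi_1,v)$ with the same semiconvexity properties. After adding constants once more, (a) holds.

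Let $(\psi_0,\psi_1,w)$ be any admissible triple. The derivative of $\Phi$ at $(\varphi_0,\varphi_1,v)$ along the segment towards it is nonnegative, that is,
\[
\int w\rho_\eps-\int\psi_0f_0-\int\psi_1f_1\le\int v\rho_\eps-\int\varphi_0f_0-\int\varphi_1f_1 .
\]
Thus $(\varphi_0,\varphi_1,v)$ attains the supremum in \eqref{duality} for the marginals $f_0,f_1,\rho_\eps$. Let $(X_0^\eps,X_1^\eps,Z^\eps)$ be distributed according to an optimal $\pi$. The function $\varphi_0+\varphi_1+c-v$ is nonnegative and has zero integral with respect to $\pi$, which proves (b).

Since $\Ent_V(\rho_\eps)=-\int v\rho_\eps$, the left hand side of (c) equals $-\int\varphi_0f_0-\int\varphi_1f_1$. If $(Y_0,Y_1)$ is any coupling and $\mu$ is the law of its sum, then \eqref{gibbs} and admissibility give
\[
\Ent_V(\mu)\ge-\E\,v(Y_0+Y_1)\ge-\E\,\varphi_0(Y_0)-\E\,\varphi_1(Y_1).
\]
This proves (c).
\end{proof}

\subsection{Conditions at the contact points}
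The three random points have densities. Hence, almost surely, $\varphi_0$, $\varphi_1$ and $v$ have second order expansions at $X_0^\eps$, $X_1^\eps$ and $Z^\eps$, respectively. The cost does not change when $(x_0,x_1,z)$ is replaced by $(x_0+h_0,x_1+h_1,z+h_0+h_1)$. Admissibility and (b) therefore give, for all $h_0,h_1\in\R^n$,
\[
v(Z^\eps+h_0+h_1)-v(Z^\eps)\le\sum_{i=0}^1\big(\varphi_i(X_i^\eps+h_i)-\varphi_i(X_i^\eps)\big).
\]
Comparing the terms of first and second order, we obtain almost surely
\begin{equation}\label{first}
\nabla v(Z^\eps)=\nabla\varphi_0(X_0^\eps)=\nabla\varphi_1(X_1^\eps)=:\theta^\eps
\end{equation}
and
\begin{equation}\label{second}
D^2v(Z^\eps)[h_0+h_1]\le D^2\varphi_0(X_0^\eps)[h_0]+D^2\varphi_1(X_1^\eps)[h_1]\qquad\text{for all }h_0,h_1 .
\end{equation}
For fixed $\eps$ the random vector $\theta^\eps$ is bounded. The score of $\rho_\eps$ at $Z^\eps$ is $\theta^\eps+\nabla V(Z^\eps)$.

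Let $H\in C^2(\R^n)$ be convex and put $A=D^2H(\theta^\eps)\ge0$. By \eqref{first}, $A$ and $\nabla H(\theta^\eps)$ can be written as functions of any one of the three random points. So Lemma \ref{parts} applies to each of the pairs $(v,\rho_\eps)$, $(\varphi_0,f_0)$, $(\varphi_1,f_1)$, and gives
\begin{align}
\E\big(\nabla H(\theta^\eps),\theta^\eps+\nabla V(Z^\eps)\big)&\le\E\tr\big(AD^2v(Z^\eps)\big),\label{ibpv}\\
\E\tr\big(AD^2\varphi_i(X_i^\eps)\big)&\le\E\big(\nabla H(\theta^\eps),\xi_i(X_i^\eps)\big),\qquad i=0,1.\label{ibpphi}
\end{align}

\begin{proposition}\label{approx}
For every convex Lipschitz function $H:\R^n\to\R$ and every $s\in[0,1]$,
\begin{equation}\label{epsmain}
\E H(\theta^\eps)\le\E H(\zeta_s^\eps),\qquad\text{where }\ \zeta_s^\eps=(1-s)^2\xi_0(X_0^\eps)+s^2\xi_1(X_1^\eps)-\nabla V(Z^\eps).
\end{equation}
\end{proposition}

\begin{proof}[\bf Proof]
The mollifications of $H$ converge uniformly, so we may assume $H\in C^2$. Taking $h_0=(1-s)h$ and $h_1=sh$ in \eqref{second}, we get
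\[
D^2v(Z^\eps)\le(1-s)^2D^2\varphi_0(X_0^\eps)+s^2D^2\varphi_1(X_1^\eps).
\]
We multiply by $A\ge0$, take traces and expectations, and use \eqref{ibpv} and \eqref{ibpphi}. The result is
\[
\E\big(\nabla H(\theta^\eps),\zeta_s^\eps-\theta^\eps\big)\ge0 .
\]
By convexity, $H(\zeta_s^\eps)-H(\theta^\eps)\ge(\nabla H(\theta^\eps),\zeta_s^\eps-\theta^\eps)$, and \eqref{epsmain} follows.
\end{proof}

\subsection{Removing the penalization}

\begin{lemma}\label{limit}
The family $\{\theta^\eps\}$ is uniformly integrable. Along a sequence $\eps\to0$, the variables $(X_0^\eps,X_1^\eps,Z^\eps,\theta^\eps)$ converge in law to some $(X_0,X_1,Z,\theta)$, where $(X_0,X_1)$ is a coupling of $f_0,f_1$ and $Z=X_0+X_1$. The law of $Z$ has a density $f\in\PP$, with $\Ent_V(f)=\mathfrak m$ and
\begin{equation}\label{conditional}
\xi_f(Z)-\nabla V(Z)=\E(\theta\mid Z).
\end{equation}
\end{lemma}

\begin{proof}[\bf Proof]
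By \eqref{epsmain} with $s=0$ and $H=(|\cdot|-k)_+$,
\[
\E(|\theta^\eps|-k)_+\le\int\big(|\xi_0|+\|\nabla V\|_\infty-k\big)_+f_0\,dx .
\]
The right hand side does not depend on $\eps$ and tends to $0$ as $k\to\infty$. This proves uniform integrability. It also gives tightness, and hence a sequence that converges in law. Clearly $X_i$ has density $f_i$.

By \eqref{gibbs} with $w=0$, $\Ent_V(\rho_\eps)$ is bounded below uniformly in $\eps$. So Lemma \ref{potentials}(c) gives $\E\,d(Z^\eps,X_0^\eps+X_1^\eps)^2=O(\eps)$, whence $Z=X_0+X_1$. By (c) and lower semicontinuity, the law of $Z$ has $\Ent_V\le\mathfrak m$. It is therefore a minimizer, and it has a density $f$, supported in $K_0+K_1$.

For every smooth vector field $\Psi$ on $\T$, an integration by parts gives
\[
\E\operatorname{div}\Psi(Z^\eps)=\E\big(\Psi(Z^\eps),\theta^\eps+\nabla V(Z^\eps)\big).
\]
By uniform integrability this identity passes to the limit. It then says that the distributional gradient of $f$ is the integrable function $-f(z)\big(\E(\theta\mid Z=z)+\nabla V(z)\big)$. Hence $f\in\PP$ and \eqref{conditional} holds.
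\end{proof}

\section{Proofs of the main theorems}\label{S4}

\subsection{Inequalities for Fisher informations}

\begin{proof}[\bf Proof of Theorem \ref{T1}]
We take the coupling given by Lemma \ref{limit}, and set
\[
\zeta_s=(1-s)^2\xi_0(X_0)+s^2\xi_1(X_1)-\nabla V(Z).
\]
Suppose first that $H$ is convex and Lipschitz. Then $\E H(\theta^\eps)\to\E H(\theta)$, by uniform integrability.

We claim that also $\E H(\zeta_s^\eps)\to\E H(\zeta_s)$. If $\xi_0,\xi_1$ were continuous on $\T$, this would follow from convergence in law. In general, we approximate $\xi_i$ by continuous fields in $L^1(f_i\,dx)$. The resulting error is uniform in $\eps$, because $X_i^\eps$ and $X_i$ all have density $f_i$. The claim follows.

Now \eqref{conditional}, Jensen's inequality and Proposition \ref{approx} give
\[
\E H\big(\xi_f(Z)-\nabla V(Z)\big)\le\E H(\theta)\le\E H(\zeta_s).
\]
An arbitrary convex $H:\R^n\to\R$ is the increasing limit of maxima of finitely many affine functions. The random vectors in \eqref{main} are integrable, so the general case follows by monotone convergence.
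\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T2}]
By \eqref{main} with $H=N^p$ and Minkowski's inequality,
\begin{equation}\label{sform}
I_{p,N}(f)\le(1-s)^2I_{p,N}(f_0)+s^2I_{p,N}(f_1)\qquad\text{for all }s\in[0,1],
\end{equation}
with the convention $0\cdot\infty=0$. Minimizing over $s$ gives \eqref{harmonic}.

To prove \eqref{matrix}, we go back to Section \ref{S3}. Set
\[
M=\E\,\theta^\eps\otimes\theta^\eps,\qquad C_i=\E\,\theta^\eps\otimes\xi_i(X_i^\eps)=-\int_\T\nabla\varphi_i\otimes\nabla f_i\,dx .
\]
The matrices $C_i$ are symmetric by Lemma \ref{parts}. We apply \eqref{ibpv} with $H=\frac12(\cdot\,,h_0+h_1)^2$, and \eqref{ibpphi} with $H=\frac12(\cdot\,,h_i)^2$. Together with \eqref{second}, this gives the first of the relations
\begin{equation}\label{two}
M[h_0+h_1]\le C_0[h_0]+C_1[h_1],\qquad\begin{pmatrix}M&C_i\\C_i&J_i\end{pmatrix}\ge0 .
\end{equation}
The second one holds because the block matrix is the matrix of second moments of $(\theta^\eps,\xi_i(X_i^\eps))$.

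Both \eqref{two} and \eqref{matrix} are preserved if all the matrices involved undergo the same congruence. We may thus assume that $J_i=\diag(\ell_{ij}^{-2})$, with $\ell_{ij}>0$. Put $\ell_j=\ell_{0j}+\ell_{1j}$ and $Q=\diag(\ell_j^{-2})$. Then \eqref{matrix} is equivalent to $J(f)\le Q$.

Let $\kappa\ge0$ be the least number such that $M\le\kappa^2Q$, and suppose that $\kappa>0$. The block matrix in \eqref{two} remains nonnegative when $M$ is replaced by $\kappa^2Q$. By \eqref{ando},
\[
C_i\le(\kappa^2Q)\#J_i=\kappa\diag\Big(\frac1{\ell_j\ell_{ij}}\Big).
\]
For $y\in\R^n$, we take $h_i=\diag(\ell_{ij}/\ell_j)\,y$ in \eqref{two}. As $h_0+h_1=y$, we get
\[
M[y]\le\kappa\sum_{j=1}^n\frac{\ell_{0j}+\ell_{1j}}{\ell_j^3}\,y_j^2=\kappa\,Q[y].
\]
Hence $\kappa^2\le\kappa$, and so $M\le Q$ for every $\eps$. Finally, \eqref{conditional}, Jensen's inequality and Fatou's lemma give $J(f)\le\E\,\theta\otimes\theta\le Q$.
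\end{proof}

\subsection{Inequalities for principal frequencies}

\begin{proof}[\bf Proof of Theorem \ref{T3}]
We apply Theorem \ref{T1} to the laws of $(1-t)X_0$ and $tX_1$. Their scores, evaluated at these random vectors, are $\xi_0(X_0)/(1-t)$ and $\xi_1(X_1)/t$. For $s=t$, the argument of $H$ on the right hand side of \eqref{main} becomes
\[
(1-t)\xi_0(X_0)+t\xi_1(X_1)-\nabla V(Z)=(1-t)\eta_0(X_0)+t\eta_1(X_1)+R_t(X_0,X_1).
\]
This proves (i). If $\spt f_i\subset\Omega_i$, then $\spt f\subset(1-t)\Omega_0+t\Omega_1$. Thus (ii) follows from (i) with $H=N^p$, Minkowski's inequality and Lemma \ref{rayleigh}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T4}]
We may assume that no $N_j$ is zero, and we write $I_j=I_{p,N_j}$. Lemma \ref{rayleigh}, applied to the seminorm $(\sum_jr_j^{p+1}N_j^p)^{1/p}$, shows that
\[
p^p\Lambda(\Omega,r)=\inf\Big\{\sum_{j=1}^mr_j^{p+1}I_j(f)^p:\ f\in\PP,\ \spt f\subset\Omega\Big\}.
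\]
Let $f_i\in\PP$ be supported in $\Omega_i$, and let $f$ be given by Theorem \ref{T1} with $V=0$. For each $j$ we use \eqref{sform} with its own value $s=r_j'/(r_j+r_j')$, and obtain
\[
(r_j+r_j')I_j(f)\le(1-s)\,r_jI_j(f_0)+s\,r_j'I_j(f_1).
\]
We raise this to the power $p$, use convexity, and multiply by $r_j+r_j'$:
\[
(r_j+r_j')^{p+1}I_j(f)^p\le r_j^{p+1}I_j(f_0)^p+(r_j')^{p+1}I_j(f_1)^p .
\]
The same $f$ serves for all $j$, and it is supported in $\Omega_0+\Omega_1$. Summing over $j$ proves \eqref{joint}.

If $\Omega$ is convex, then $\Omega=(1-\tau)\Omega+\tau\Omega$ for $\tau\in(0,1)$. By \eqref{joint} and scaling,
\[
\Lambda(\Omega,r+r')\le(1-\tau)^{-p}\Lambda(\Omega,r)+\tau^{-p}\Lambda(\Omega,r').
\]
Minimizing over $\tau$ shows that $\Lambda(\Omega,\cdot)^{1/(p+1)}$ is subadditive. Being positively homogeneous of degree one, it is convex.

It remains to prove that the exponent is optimal. Let $\Omega=\{(x,y)\in\R^2:|x|+|y|<1\}$. For $a>0$, let $e(a)$ be the infimum of $\int(|u_x|^p+a|u_y|^p)$ over $u\in C_0^\infty(\Omega)$ with $\int|u|^p=1$. Let $e_0>0$ be the infimum of $\int|\phi'|^p/\int|\phi|^p$ on the interval $(-1,1)$ with Dirichlet conditions. Product test functions on the rectangles $(-1+\delta,1-\delta)\times(-\delta,\delta)$ show that $\limsup_{a\to0}e(a)\le e_0$. On the other hand, on each horizontal segment,
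\[
\int|u_x|^pdx\ge\frac{e_0}{(1-|y|)^p}\int|u|^pdx\ge e_0(1+|y|)\int|u|^pdx .
\]
There is also $b>0$ such that, for all $\phi\in C_0^\infty(\R)$ and $a>0$,
\[
\int_\R\big(a|\phi'|^p+e_0|y||\phi|^p\big)dy\ge b\,a^{1/(p+1)}\int_\R|\phi|^pdy .
\]
For $a=1$ this follows from $\int_{-1}^1|\phi|^p\le C\big(\int_{-2}^2|\phi'|^p+\int_1^2|\phi|^p\big)$, and for other $a$ by scaling. Hence $e(a)\ge e_0+b\,a^{1/(p+1)}$.

Now suppose that $\tau\mapsto e(\tau^q)^{1/q}$ is convex on $(0,\infty)$, for some $q>0$. It tends to $e_0^{1/q}$ as $\tau\to0$, so $e(\tau^q)\le e_0+O(\tau)$. Comparing with the lower bound, we get $q\ge p+1$.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{cor}]
Take $p=2$, $m=n$ and $N_j(\xi)=|\xi_j|$. A change of variables gives $\Lambda(\Omega,r)=\lambda(D^{-3/2}\Omega)$ for $D=\diag(r_j)$. So (i) is contained in Theorem \ref{T4}.

For (ii), orthogonal maps preserve both $\lambda$ and the Faber-Krahn position. We may therefore assume that $T=\diag(\sigma_j)$. Let $F=\Lambda(\Omega,\cdot)^{1/3}$ and $\mathbf 1=(1,\dots,1)$. By homogeneity and the assumption on $\Omega$,
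\[
F(r)\ge F(\mathbf 1)\,(r_1\cdots r_n)^{1/n},
\]
with equality at $r=\mathbf 1$. Since $F$ is convex,
\[
F(r)-F(\mathbf 1)\ge\lim_{\tau\to0^+}\frac{F(\mathbf 1+\tau(r-\mathbf 1))-F(\mathbf 1)}\tau\ge F(\mathbf 1)\Big(\frac1n\sum_{j=1}^nr_j-1\Big).
\]
The choice $r_j=\sigma_j^{-2/3}$ gives (ii).

For (iii), Lemma \ref{rayleigh} gives $4\lambda(T\Omega_i)=\inf\tr\big(T^{-\top}J(f)T^{-1}\big)$, the infimum being over $f\in\PP$ supported in $\Omega_i$ with $J(f)$ finite. Minimizing over $|\det T|=1$, we find
\[
\lambda_{\rm FK}(\Omega_i)=\frac n4\inf_f\big(\det J(f)\big)^{1/n},
\]
and likewise for $\Omega_0+\Omega_1$. In the notation of the proof of Theorem \ref{T2},
\[
\prod_j\ell_j^{1/n}\ge\prod_j\ell_{0j}^{1/n}+\prod_j\ell_{1j}^{1/n}.
\]
Hence \eqref{matrix} implies $(\det J(f))^{-1/(2n)}\ge(\det J_0)^{-1/(2n)}+(\det J_1)^{-1/(2n)}$, and (iii) follows.
\end{proof}

\begin{remark}\label{logconcave}
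Theorem \ref{T3} also recovers the log-concavity theorem of \cite{CQS}. Let $V=|x|^2/2$ and $p>1$, and let $u$ be the first eigenfunction of the Gaussian $p$-Laplacian on a bounded convex domain $\Omega$. It is continuous, positive and unique up to a factor, which we fix so that $g=u^pe^{-V}\in\PP$.

Apply Theorem \ref{T3}(i) with $f_0=f_1=g$, $t=1/2$ and $H=|\cdot|^p$. The resulting density $f$ is supported in $\overline\Omega$, and the function $(fe^V)^{1/p}\in W_0^{1,p}(\Omega)$ minimizes the Rayleigh quotient. By uniqueness $f=g$. Thus $g$ minimizes $\Ent_V$ among the laws of $(X_0+X_1)/2$.

Now let $x,y\in\Omega$ and $z=(x+y)/2$, and let $\chi$ be a smooth probability density supported near $0$. Modify the coupling $X_0=X_1$ by pairing a small mass near $x$ with its translate near $y$, and conversely. This shows that, for small $\tau>0$, the density
\[
g+\tau\big(2\chi(\cdot-z)-\chi(\cdot-x)-\chi(\cdot-y)\big)
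\]
is one of the competing laws. Differentiating $\Ent_V$ at $\tau=0$ and shrinking the support of $\chi$, we obtain $2\log u(z)\ge\log u(x)+\log u(y)$.
\end{remark}

\end{document}
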